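\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\ground}{\mathbf{P}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\cost}[1]{\textnormal{\textsf{Cost}}\left(#1\right)}
\newcommand{\val}{\textnormal{\textsf{val}}}
\newcommand{\OPT}{\textnormal{\textsc{OPT}}}

\title{Fully Dynamic $k$-Median with a Single Swap Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

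\maketitle

\begin{abstract}
In dynamic metric $k$-median, points of a metric space are inserted and deleted, and an algorithm maintains $k$ centers that keep the total distance from the points to their nearest centers small. Bhattacharya, Costa and Farokhnejad [STOC'25] proved that $O(1)$ approximation ratio, $O(\log^2\Delta)$ amortized recourse and $\tilde O(k)$ amortized update time can be achieved together, where $\Delta$ is the aspect ratio.

We give a short proof of their theorem that uses no earlier result as a black box. Centers are chosen by the greedy descent of Mettu and Plaxton [SICOMP'03]. After an update, we close the few centers whose descent was affected, refill the empty slots, and replace the least valuable center for as long as a much more valuable one is available. A matching argument bounds the approximation ratio, and one potential function bounds the recourse. The proof needs no linear programming, stability lemma, randomized local search or static $k$-median solver.
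\end{abstract}

\section{Introduction}

Let $\calP$ be a set of at most $n$ points in a metric space with distance function $d$, and let $k\le n$. The {\em metric $k$-median} problem asks for a set $\calU\subseteq\calP$ of at most $k$ {\em centers} that minimizes $\cost{\calU,\calP}:=\sum_{p\in\calP}d(p,\calU)$, where $d(p,\calU):=\min_{u\in\calU}d(p,u)$. We write $\OPT_k(\calP)$ for the minimum. Distances can be queried in $O(1)$ time, and the distance between two distinct points lies in $[1,\Delta]$. The bounds $n,\Delta\ge 2$ are known to the algorithm.

In the {\em dynamic setting}, $\calP$ is initially empty and each {\em update} inserts or deletes one point. Three quantities matter: the approximation ratio of the maintained solution, the number of centers opened or closed per update ({\em recourse}), and the time spent per update ({\em update time}). The last two are amortized throughout this paper. We give a new proof of the main theorem of Bhattacharya, Costa and Farokhnejad~\cite[Theorem 1.1]{BCF25}.

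\begin{theorem}\label{thm:main}
Dynamic metric $k$-median admits a randomized algorithm with $O(\log^2\Delta)$ recourse and $O(k\log^2 n\log^3\Delta)=\tilde O(k)$ update time whose solution is $O(1)$-approximate w.h.p.
\end{theorem}

\noindent{\bf Remarks.} First, the recourse and time bounds hold on every execution. For any chosen constant $c\ge1$, the approximation guarantee fails after a given update with probability at most $n^{-c}$, even if the adversary sees all past random choices. Hence it holds w.h.p.\ throughout any polynomially long update sequence.

Second, if exactly $\min\{k,|\calP|\}$ centers are required, we pad the solution with arbitrary points of $\calP$. This costs $O(1)$ further changes per change in $\calU$ or $\calP$.

Finally, \cite{BCF25} supplement their theorem with extensions to $k$-means and to weighted inputs. Section~\ref{sec:ext} lists the changes that these require in our proof. For weights in $[1,W]$ we get recourse $O(\log\Delta\cdot\log(\Delta W))$, which matches their weighted bound only when $W\le\Delta^{O(1)}$.

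\medskip
\noindent{\bf Related Work.} The proof in~\cite{BCF25} builds on the robust centers of~\cite{FLNS21} and on the randomized local search of~\cite{BCGLP24}. The latter paper obtained $O(1/\epsilon)$ approximation ratio, $\tilde O(k^\epsilon)$ recourse and $\tilde O(k^{1+\epsilon})$ update time. Fan~\cite{Fan26} recently achieved worst-case bounds, with recourse $O(\log^3\Delta)$, by adding further components to the framework of~\cite{BCF25}. We know of no previous proof of Theorem~\ref{thm:main} outside this framework.

Our starting point is instead the static greedy algorithm of Mettu and Plaxton~\cite{MP03}, in the simplified form due to Dupr\'e la Tour and Saulpic~\cite{DS24}. Like~\cite{BCF25}, we reduce the input to $\tilde O(k)$ weighted points with the sparsifier of~\cite{BCLP23}, a dynamic version of successive sampling~\cite{MP02} whose recourse was shown to be constant in~\cite{BCFLP25}. We analyze a variant of it in full to keep the paper self-contained, and claim no new idea there.

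\section{Technical Overview}

\subsection{The Fully Dynamic Algorithm of \cite{BCF25}}

This algorithm works in epochs. The length of an epoch depends on how many centers can be dropped cheaply, and is justified by a stability lemma that rests on the integrality gap of the $k$-median LP. At the end of an epoch, the solution is enlarged by a static solver on a contracted metric, shrunk by randomized local search, and made robust again. A second LP argument, about well-separated pairs of centers, shows that a small enlargement suffices. A further reduction moves the centers onto current input points.

Apart from sparsification, we keep one idea from this line of work~\cite{FLNS21,BCF25}. If each center is certified by a nested sequence of balls, then an update can affect only $O(\log\Delta)$ certificates.

\subsection{The Static Algorithm of \cite{MP03,DS24}}

The {\em value} of a ball is its radius times the weight inside it. A ball is {\em free} if it is far from all open centers, relative to its radius. The greedy algorithm takes the most valuable free ball and descends from it, repeatedly moving to the most valuable nearby ball of the next smaller radius. It opens the point at which the descent ends. After $k$ rounds, the solution is $O(1)$-approximate. The analysis charges the cost to balls of the descents that lie far from the optimal centers, and Section~\ref{sec:approx} follows this strategy.

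\subsection{Our Approach}

\noindent{\bf Challenge I: The Greedy Order Is Fragile.} One update can change the first greedy choice, and with it all later ones. We observe that the greedy order is unnecessary. It suffices that each descent started from a ball that was free {\em at that time}, and that no ball that is free {\em now} is much more valuable than the least valuable starting ball. The first property survives the closing of any center. The second is restored by swaps.

\medskip
\noindent{\bf Challenge II: Bounding the Number of Swaps.} A swap doubles the value held in one of the $k$ slots. This suggests $O(\log(n\Delta))$ swaps for each of the $O(\log\Delta)$ centers that an update affects. To remove the dependence on $n$, note that $\OPT_k(\calP)\ge|\calP|-k$, so values below $(|\calP|-k)/k$ can be ignored. On the other hand, the least valuable of $k$ starting balls has value $O(\Delta|\calP|/k)$. Only $O(\log\Delta)$ doublings fit in between.

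\section{Preliminaries}

\subsection{Basic Notations}

Let $\ground\supseteq\calP$ be the underlying metric space. Our algorithm runs on a {\em summary} of $\calP$, that is, a set $\calQ\subseteq\calP$ with positive integer weights $w(q)$ that sum to $|\calP|$. Points outside $\calQ$ have weight $0$, and $\cost{\calU,\calQ}:=\sum_{q\in\calQ}w(q)\,d(q,\calU)$. The {\em edits} of an update are the points whose weight it changes, so every update has at least one edit. Until Section~\ref{sec:time}, the reader may take $\calQ=\calP$ with unit weights.

Define $\theta:=\max\{0,|\calP|-k\}/k$. Every point that is not a center pays at least $1$, so
\begin{equation}\label{eq:theta}
|\calP|-k\;\le\;k\theta\;\le\;\OPT_k(\calP).
\end{equation}

\subsection{Balls, Zones and Chains}

Let $\calR$ be the set of powers of $4$ in $[1/16,\Delta]$, and let $L:=|\calR|=O(\log\Delta)$. A {\em ball} is a pair $(x,r)\in\calQ\times\calR$. It {\em contains} the points $q\in\calQ$ with $d(x,q)\le r$, and its {\em value} $\val(x,r)$ is $r$ times their total weight. Thus values are at least $1/16$ and increase with $r$. The {\em zone} of the ball is the set $\{p\in\ground: d(x,p)\le4r\}$.

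\begin{definition}
A {\em child} of a ball $(x,r)$ with $r>1/16$ is a ball of maximum value among the balls $(y,r/4)$ with $d(x,y)\le3r$. A {\em chain} is a sequence of balls, each a child of the previous one, that ends in a ball $(u,1/16)$. Its first ball is its {\em head}, and $u$ is its {\em endpoint}.
\end{definition}

\begin{lemma}[Locality Lemma]\label{lem:local}
Along a chain, each zone includes the next one and contains the endpoint. If weights change only outside the zone of the head, then the chain remains a chain and its balls keep their values.
\end{lemma}

\begin{proof}
The zone of a child of $(x,r)$ lies within distance $3r+r$ of $x$, and the endpoint lies in the last zone. The value of $(x,r)$, the candidates for its child and their values depend only on the weights within distance $3r+r/4$ of $x$.
\end{proof}

\section{Achieving $O(1)$ Approximation Ratio and $O(\log^2\Delta)$ Recourse}

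The algorithm in this section is deterministic and has the following guarantees.

\begin{theorem}\label{thm:core}
Algorithm~\ref{alg:main} maintains a set $\calU\subseteq\calQ$ of at most $k$ centers such that:
\begin{enumerate}
\item[(a)] After each update, $\cost{\calU,\calQ}\le177\cdot\cost{\calO,\calQ}+48k\theta$ for every nonempty $\calO\subseteq\calQ$ with $|\calO|\le k$.
\item[(b)] If the updates so far have $E$ edits in total, then the total recourse is $O(E\log^2\Delta)$.
\end{enumerate}
\end{theorem}

For $\calQ=\calP$, this and~(\ref{eq:theta}) already give a $225$-approximation with $O(\log^2\Delta)$ recourse.

\subsection{Description of the Algorithm}

A ball $(x,r)$ is {\em free} if $d(x,\calU)>12r$, where $d(x,\emptyset)=\infty$. Each center $u\in\calU$ is stored with the chain that produced it. We denote the head of this chain by $(x_u,r_u)$, and put
$$\val(u):=\val(x_u,r_u)\qquad\text{and}\qquad\lambda:=\min_{u\in\calU}\val(u).$$
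Freeness and $\lambda$ always refer to the current set $\calU$. After an update, once $\calQ$, $w$ and $\theta$ have their new values, we run the procedure below.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
Close every center $u$ such that the zone of $(x_u,r_u)$ contains an edit.\label{line:close}\;
\While{there is a free ball $B$ such that $|\calU|<k$ or $\val(B)>2\lambda+\theta$}{
  Compute a chain with head $B$, and open its endpoint as a center.\;
  \If{$|\calU|>k$}{Close a center of minimum value.\;}
}
\caption{Handling an update.}
\label{alg:main}
\end{algorithm}
\medskip

The endpoint is always a new center, because the zone of a free ball contains no center. We call an iteration of the loop a {\em swap} if it closes a center, and a {\em fill} otherwise. Section~\ref{sec:recourse} bounds the number of iterations, and so shows that the loop terminates.

\begin{invariant}\label{inv}
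The stored chains are chains w.r.t.\ the current weights. If $u,u'\in\calU$ and $u$ is {\em older} than $u'$ (its latest opening was earlier), then $d(u,x_{u'})>12r_{u'}$.
\end{invariant}

Line~\ref{line:close} restores the first part after an update, by Lemma~\ref{lem:local}. In particular, $\calU\subseteq\calQ$. The second part holds because the head of $u'$ was free when $u'$ was opened. Both parts of Theorem~\ref{thm:core} rely on the following consequence.

\begin{lemma}[Separation Lemma]\label{lem:sep}
Let $u$ be older than $u'$, and let $(x,r)$ be a ball in the chain of $u$. If its zone meets the zone of some ball in the chain of $u'$, then $r\ge4r_{u'}$. In particular, balls of equal radius in different stored chains have disjoint zones.
\end{lemma}

\begin{proof}
Let $p$ be a common point. By Lemma~\ref{lem:local}, $d(u,x)\le4r$ and $d(p,x_{u'})\le4r_{u'}$. Hence
$$12r_{u'}<d(u,x_{u'})\le d(u,x)+d(x,p)+d(p,x_{u'})\le8r+4r_{u'}.$$
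So $r>r_{u'}$, and both are powers of $4$. No ball in the chain of $u'$ has radius above $r_{u'}$, which gives the last statement.
\end{proof}

\subsection{Analyzing the Approximation Ratio}\label{sec:approx}

Consider the moment when the loop ends. If $|\calU|<k$, then no ball $(q,1/16)$ is free. Every $q\in\calQ$ then has $d(q,\calU)<1$, so $\calU=\calQ$ and the cost is zero. From now on, assume that $|\calU|=k$. Then every free ball has value at most $2\lambda+\theta$.

Fix $\calO$ as in Theorem~\ref{thm:core}(a). We give a {\em demand} $v_o$ to each $o\in\calO$ and a {\em budget} $b_u$ to each $u\in\calU$.
\begin{itemize}
\item If $o\in\calU$, let $\rho_o:=v_o:=0$. Otherwise $(o,1/16)$ is free. In this case, let $\rho_o\in\calR$ be the largest radius such that $(o,\rho_o)$ is free, and let $v_o:=\val(o,\rho_o)$.
\item Call a ball $(x,r)$ {\em near} if $d(x,\calO)\le2r$, and {\em far} otherwise. Let $b_u$ be the total value of the far balls in the chain of $u$.
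\end{itemize}

\begin{claim}\label{cl:demand}
$\cost{\calU,\calQ}\le49\cdot\cost{\calO,\calQ}+48\sum_{o\in\calO}v_o$.
\end{claim}

\begin{claim}\label{cl:match}
$\sum_{o\in\calO}v_o\le2\sum_{u\in\calU}b_u+k\theta$.
\end{claim}

\begin{claim}\label{cl:budget}
$\sum_{u\in\calU}b_u\le\frac43\cdot\cost{\calO,\calQ}$.
\end{claim}

Since $49+48\cdot2\cdot\frac43=177$, these claims imply Theorem~\ref{thm:core}(a).

\begin{proof}[Proof of Claim~\ref{cl:demand}]
Every $o\in\calO$ satisfies $d(o,\calU)\le48\rho_o$. Indeed, if $o\notin\calU$ then $12\rho_o<d(o,\calU)\le\Delta$, so $(o,4\rho_o)$ is a ball, and it is not free. Now let $q\in\calQ$, and let $o$ be its nearest point in $\calO$. Then $d(q,\calU)\le d(q,\calO)+48\rho_o$. If $d(q,o)\ge\rho_o$, this is at most $49\,d(q,\calO)$. Otherwise the ball $(o,\rho_o)$ contains $q$, and for each $o$ the terms $w(q)\rho_o$ of these points sum to at most $v_o$.
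\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:match}]
Call a center $u$ {\em rich} if $b_u\ge\lambda$, and {\em poor} otherwise. A rich center can pay for any $o\in\calO$, in the sense that $v_o\le2\lambda+\theta\le2b_u+\theta$. We will find an injection $g$ from the poor centers into $\calO$ with $v_{g(u)}\le b_u$. Since $|\calO|\le k=|\calU|$, the remaining points of $\calO$ can then be matched to distinct rich centers, and the claim follows.

Let $u$ be poor. Its head has value at least $\lambda$, so the head is near. Let $(x,r)$ be the {\em last} near ball in the chain of $u$, and let $g(u)$ be a point $o\in\calO$ with $d(x,o)\le2r$. Then
\begin{equation}\label{eq:key}
\val(y,r')\le b_u\quad\text{for every ball $(y,r')$ with $r'<r$ and $d(x,y)\le3r$.}
\end{equation}
Indeed, if there is such a ball, then $r>1/16$ and $(x,r)$ is followed in the chain by a child. This child is far, and its value is at least $\val(y,r/4)\ge\val(y,r')$.

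We first check that $v_o\le b_u$. This is trivial if $o\in\calU$. Otherwise $12\rho_o<d(o,u)\le2r+4r$, so $\rho_o<r$ and~(\ref{eq:key}) applies to $(o,\rho_o)$.

Next, suppose that $g(u')=o$ for another poor center $u'$, and w.l.o.g.\ let $u$ be the older one. The point $o$ lies in the zone of $(x,r)$ and in the zone of a ball in the chain of $u'$. Lemmas~\ref{lem:local} and~\ref{lem:sep} give $d(o,x_{u'})\le4r_{u'}\le r$, and hence $d(x,x_{u'})\le3r$. So~(\ref{eq:key}) applies to the head of $u'$ and yields $b_u\ge\val(u')\ge\lambda$. This contradicts the fact that $u$ is poor. Thus $g$ is injective.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:budget}]
Fix $q\in\calQ$, and consider the far balls that contain $q$, over all stored chains. Each such ball $(x,r)$ satisfies $d(q,\calO)\ge d(x,\calO)-r>r$. By Lemma~\ref{lem:sep}, their radii are distinct powers of $4$, so they sum to at most $\frac43\,d(q,\calO)$. Multiply by $w(q)$ and sum over $q$.
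\end{proof}

\subsection{Analyzing the Recourse}\label{sec:recourse}

Consider the first $T$ updates, with $E\ge T$ edits in total. By Lemma~\ref{lem:sep}, applied just before an update, each edit lies in the zone of at most one head of each radius. So Line~\ref{line:close} closes at most $LE$ centers in total. A fill increases $|\calU|$ by one, a swap preserves it, and $|\calU|\le|\calP|\le T$. Hence there are at most $LE+T$ fills. Theorem~\ref{thm:core}(b) now follows from the lemma below.

\begin{lemma}\label{lem:swaps}
The number of swaps is at most $(LE+T)\log_2(96\Delta)+24T$.
\end{lemma}

\begin{proof}
Define the potential
$$\Phi:=\sum_{u\in\calU}\phi(u),\qquad\text{where}\quad\phi(u):=\max\left\{0,\ \log_2\frac{6\Delta(1+\theta)}{\val(u)+\theta}\right\}.$$
It is initially zero and never negative. It changes in three ways.

\medskip
\noindent{\bf Updates.} The closings in Line~\ref{line:close} do not increase $\Phi$, and the surviving centers keep their values. The parameter $\theta$ moves by at most $1/k$. As $\val(u)\ge1/16$, each $\phi(u)$ is Lipschitz in $\theta$ with constant $16/\ln2<24$. So $\Phi$ grows by at most $24$.

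\medskip
\noindent{\bf Fills.} Since $\val(u)+\theta\ge(1+\theta)/16$, a fill adds at most $\log_2(96\Delta)$ to $\Phi$.

\medskip
\noindent{\bf Swaps.} Just before a swap there are $k$ centers, and heads of equal radius are disjoint by Lemma~\ref{lem:sep}. Using~(\ref{eq:theta}), we get
\begin{equation}\label{eq:lambda}
k\lambda\le\sum_{u\in\calU}\val(u)\le|\calP|\sum_{r\in\calR}r\le2\Delta|\calP|\le2\Delta k(1+\theta).
\end{equation}
The closed center $u$ thus has $\val(u)+\theta=\lambda+\theta\le3\Delta(1+\theta)$, so $\phi(u)\ge1$. The opened center $u'$ has $\val(u')+\theta>2(\lambda+\theta)$, so $\phi(u')\le\phi(u)-1$. Hence every swap decreases $\Phi$ by at least $1$, and the number of swaps is at most the total increase of $\Phi$.
\end{proof}

\section{Achieving $\tilde O(k)$ Update Time}\label{sec:time}

\subsection{Implementing the Algorithm}

\begin{lemma}\label{lem:time}
If $|\calQ|\le m$ at all times, then Algorithm~\ref{alg:main} handles $E$ edits in $O(Em\log^3\Delta)$ time.
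\end{lemma}

\begin{proof}
For each of the at most $mL$ balls $(x,r)$, store its value and the number of centers within distance $12r$ of $x$. After an edit, an opening or a closing, a direct scan brings this table up to date in $O(mL)$ time. This includes computing the entries of a point that joins $\calQ$. Line~\ref{line:close} takes $O(m)$ time per edit. With the table, testing the loop condition and computing a chain take $O(mL)$ time. By Section~\ref{sec:recourse}, there are $O(E\log^2\Delta)$ such operations.
\end{proof}

\subsection{Sparsifying the Input}

It remains to supply a small summary. The next lemma is a variant of the sparsifier of~\cite{BCLP23,BCFLP25}. We first use it to finish the proof of Theorem~\ref{thm:main}, and then prove it in Section~\ref{sec:sparse}.

\begin{lemma}\label{lem:sparse}
For any constant $c\ge1$, we can maintain a map $\sigma:\calP\to\calP$ and the summary given by $\calQ:=\sigma(\calP)$ and $w(q):=|\sigma^{-1}(q)|$ in $O(k\log^2n)$ update time, such that:
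\begin{enumerate}
\item[(a)] $|\calQ|=O(k\log^2n)$, and the first $T$ updates have at most $24T$ edits.
\item[(b)] After any given update, with probability at least $1-n^{-c}$, we have $\sum_{p\in\calP}d(p,\sigma(p))\le48\cdot\cost{\calO,\calP}$ for every nonempty $\calO\subseteq\ground$ with $|\calO|\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} on this summary, so that $\calU\subseteq\calQ\subseteq\calP$. The recourse and time bounds follow from Theorem~\ref{thm:core}(b) and Lemma~\ref{lem:time}, with $E\le24T$ and $m=O(k\log^2n)$.

Let $\calO^\star$ be an optimal solution for $\calP\neq\emptyset$, with cost $\OPT$, and suppose that Lemma~\ref{lem:sparse}(b) holds. By the triangle inequality, the costs of any set of centers on $\calP$ and on $\calQ$ differ by at most $48\,\OPT$. Obtain $\calO\subseteq\calQ$ by moving each point of $\calO^\star$ to its nearest point in $\calQ$. A point $o\in\calO^\star$ moves by at most $d(o,q)$ for every $q\in\calQ$, so $\cost{\calO,\calQ}\le2\cdot\cost{\calO^\star,\calQ}\le98\,\OPT$. Theorem~\ref{thm:core}(a) and~(\ref{eq:theta}) now give
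\[
\cost{\calU,\calP}\le\cost{\calU,\calQ}+48\,\OPT\le(177\cdot98+48+48)\,\OPT.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

Let $s:=\lceil5(c+2)k\ln n\rceil$, $h:=\lceil\log_2n\rceil$ and $\tau_i:=2^is$. We maintain sets $X_0\subseteq X_1\subseteq\dots\subseteq X_h=\calP$. For $i<h$, {\em layer $i$} is the set $X_{i+1}\setminus X_i$, and it is partitioned into at most $s$ {\em groups}. Each point of $X_0$ is a group by itself. Every nonempty group has one of its current members as its representative, and $\sigma$ maps each point to the representative of its group.

An inserted point is added to every $X_i$. A deleted point is removed from every $X_i$ and from its group, which picks a new representative if necessary. After the $t^{th}$ update, we {\em rebuild} every layer $i$ for which $\tau_i$ divides $t$, in decreasing order of $i$, as follows.
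\begin{itemize}
\item If $|X_{i+1}|\le4\tau_i$, set $X_i\gets X_{i+1}$.
\item Otherwise, draw $s$ independent uniform samples from $X_{i+1}$. Let $X_i$ consist of the $4\tau_i$ points of $X_{i+1}$ farthest from the set of samples, and group the other points by their nearest sample.
\end{itemize}
A rebuild of a layer is followed by rebuilds of all lower layers, so the sets stay nested. Between two of its rebuilds, a layer only loses points.

\medskip
\noindent{\bf Size, Edits and Time.} We always have $|X_i|\le5\tau_i$, and hence $|X_{i+1}|\le10\tau_i$. So layer $i$ has at most $6\tau_i$ points, and $|\calQ|\le5s+hs=O(k\log^2n)$.

Apart from rebuilds, an update causes at most two edits and $O(h)$ dictionary operations. A rebuild of layer $i$ takes $O(s\tau_i)$ time and replaces at most $s$ groups by at most $s$ others. For $i=0$, it also replaces at most $5s$ singletons by at most $4s$ others. Layer $i$ is rebuilt at most $T/\tau_i$ times. So the total time is $O(Tsh)$, and there are at most $2T+\sum_i11s\cdot T/\tau_i\le24T$ edits.

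\medskip
\noindent{\bf Bounding the Cost.} Fix the number of updates so far. This also fixes the time of the last rebuild of each layer. Let $\delta_i$ be the largest distance from a point of layer $i$ to its nearest sample at that rebuild. Set $\delta_i:=0$ if the layer was left empty or has never been rebuilt. The groups of layer $i$ have diameter at most $2\delta_i$.

\begin{claim}\label{cl:sample}
For each $i<h$, the following holds with probability at least $1-n^{-c-1}$. If $\delta_i>0$, then for every set $\calO\subseteq\ground$ of at most $k$ points, at least $\tau_i$ points of $\calP$ are at distance at least $\delta_i/2$ from $\calO$.
\end{claim}

Since $h\le n$, the claim holds for all layers at once with probability at least $1-n^{-c}$. Given $\calO$, list the distances $d(p,\calO)$ for $p\in\calP$ as $a_1\ge a_2\ge\cdots$, padded with zeros. The claim says that $\delta_i\le2a_{\tau_i}$. The intervals $(\tau_i/2,\tau_i]$ are disjoint, and so
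$$\sum_{p\in\calP}d(p,\sigma(p))\le\sum_{i<h}6\tau_i\cdot2\delta_i\le24\sum_{i<h}\tau_i\,a_{\tau_i}\le48\sum_{i<h}\ \sum_{\tau_i/2<j\le\tau_i}a_j\le48\cdot\cost{\calO,\calP}.$$
This gives part (b) of the lemma.

\begin{proof}[Proof of Claim~\ref{cl:sample}]
Condition on everything that happened before the last rebuild of layer $i$, and let $X$ be the set $X_{i+1}$ at that moment. We may assume that $4\tau_i<|X|\le10\tau_i$, as otherwise $\delta_i=0$. Let $D$ be the least number such that all but at most $2\tau_i$ points of $X$ can be split into at most $k$ parts of diameter at most $D$. Fix such parts, and call a part {\em large} if it has at least $2\tau_i/k$ points.

A sample hits a given large part with probability at least $1/(5k)$. So all large parts are hit, except with probability $ke^{-s/(5k)}\le n^{-c-1}$. At most $4\tau_i$ points of $X$ lie outside the large parts. Thus, if all large parts are hit, at most $4\tau_i$ points are farther than $D$ from the samples. All of these go to $X_i$, and hence $\delta_i\le D$.

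Now let $\delta_i>0$, and consider any $\calO$. Split the points of $X$ at distance less than $\delta_i/2$ from $\calO$ according to their nearest point in $\calO$. This gives at most $k$ parts of diameter less than $\delta_i\le D$. By the minimality of $D$, more than $2\tau_i$ points of $X$ are left over. Fewer than $\tau_i$ of them have been deleted since the rebuild.
\end{proof}

\section{Extensions to $k$-Means and Weighted Inputs}\label{sec:ext}

The proof of Theorem~\ref{thm:main} is complete. We close by listing the changes needed for the two variants.

\medskip
\noindent{\bf $k$-Means.} Define the value of a ball as $r^2$ times its weight. Claim~\ref{cl:match} is unaffected, because its proof uses only that values increase with the radius. In Claim~\ref{cl:budget}, sum the squares of the radii. In Lemma~\ref{lem:sparse}(b), square the inequality $\delta_i\le2a_{\tau_i}$. In Claim~\ref{cl:demand} and in the proof of Theorem~\ref{thm:main}, follow each triangle inequality by $(a+b)^2\le2a^2+2b^2$. In Lemma~\ref{lem:swaps}, replace $\Delta$ by $\Delta^2$ and $1/16$ by $1/256$. Only the constants change.

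\medskip
\noindent{\bf Weights in $[1,W]$.} Split the points into classes in which weights differ by at most a factor of $2$, as in~\cite{BCGLP24}. Run Lemma~\ref{lem:sparse} on each class, and give each representative the total weight of its group. This doubles the constant in part (b) and multiplies the bound on $|\calQ|$ by $O(\log(2W))$. Over polynomially many updates, every rebuild hits all its large parts w.h.p. Keep the definition of $\theta$, so that~(\ref{eq:theta}) still holds. The total weight is at most $W|\calP|$, so $\Delta$ becomes $\Delta W$ in~(\ref{eq:lambda}) and in the potential. The recourse is then $O(\log\Delta\cdot\log(\Delta W))$.

\end{document}
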